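\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\renewcommand{\P}{\mathbb P}
\DeclareMathOperator{\cdim}{codim}

\title{On off-diagonal Ramsey numbers over $\F_2$:\\ a short entropy proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hunter and Pohoata proved that if $n\ge Cd^7$, then every red-blue coloring of the nonzero vectors of $\F_2^n$ has a red $d$-dimensional subspace or a blue $2$-dimensional subspace. Their proof quotes a density increment theorem of Bloom and Sisask. We give a short proof from first principles, which needs only $n\ge Cd^5$.

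The argument follows the outline of Kelley and Meka, but uses neither Croot--Sisask almost-periodicity nor Chang's lemma. In their place we minimize one entropy functional and compare the minimizer with three obvious competitors. The only tools are Jensen's inequality, the basic properties of entropy, and orthogonality of characters.
\end{abstract}

\section{Introduction}

Color each one-dimensional subspace of $\F_2^n$, or equivalently each nonzero vector, red or blue. Call a subspace red or blue if all of its nonzero vectors have that color. The Ramsey number $R_{\F_2}(s,d)$ is the least $n$ that forces a blue subspace of dimension $s$ or a red subspace of dimension $d$. It is finite by a theorem of Graham, Leeb and Rothschild \cite{GLR}.

The case $s=2$ arose in the work of Nelson and Nomoto \cite{NN} on the $\chi$-boundedness of classes of claw-free binary matroids. They proved that $R_{\F_2}(2,d)\le (d+1)2^d$, and Frederickson and Yepremyan \cite{FY} lowered the base of the exponential. Hunter and Pohoata \cite{HP} then obtained the polynomial bound $O(d^7)$. The purpose of this paper is to give a simpler proof of their theorem. It comes with a smaller exponent.

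\begin{theorem}\label{main}
There is an absolute constant $C$ such that $R_{\F_2}(2,d)\le Cd^5$ for all $d\ge1$.
\end{theorem}

As in \cite{NN,HP}, this is a consequence of a statement about subspaces in sumsets.

\begin{theorem}\label{sumset}
There is an absolute constant $C$ with the following property. Let $L,d\ge1$ be integers and let $n\ge CL^3(L+d)^2$. If $A\subset\F_2^n$ has density at least $2^{-L}$, then $A+A$ contains a subspace of dimension $d$.
\end{theorem}

Since $L+d\le 2Ld$, this includes the sumset theorem of \cite{HP}, whose hypothesis amounts to $n\ge CL^5d^2$. We also recover the multicolor theorem of \cite{HP}, again with $5$ in place of $7$. Let $R^{(r)}_{\F_2}(2;d)$ be the least $n$ such that every $r$-coloring of $\F_2^n\setminus\{0\}$ has a $2$-dimensional subspace in one of the first $r-1$ colors or a $d$-dimensional subspace in the last color.

\begin{theorem}\label{multi}
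There is an absolute constant $C$ such that $R^{(r)}_{\F_2}(2;d)\le Cr(\log r+d)^5$ for all $r\ge2$ and $d\ge1$.
\end{theorem}

The difficulty in \cite{HP} lies in a quoted result, \cite[Proposition~9]{BS2}, which is Bloom and Sisask's refinement of the density increment of Kelley and Meka \cite{KM} (see also \cite{BS1}). Its proof starts from a large moment of a convolution and uses dependent random choice, or \emph{sifting}, to extract two sets whose differences mostly lie in a level set. It then applies the almost-periodicity theorem of Croot and Sisask \cite{CS}, which rests on random sampling and a Khintchine-type inequality. Finally it turns the almost-periods into a subspace by repeated convolution and Chang's lemma \cite{Chang}.

We replace everything after the sifting by Lemmas~\ref{entropy} and~\ref{means} below. Their output is an inequality valid for sets of any density, so we can simply average it. This shortens the sifting as well, since there is no level set to define and no good outcome to select.

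Several ingredients are borrowed. The reduction in Section~\ref{overview} is that of \cite{NN,HP}. Spread sets, sifting, and the positivity of odd moments come from \cite{KM}. The idea of sifting further until a certain quantity stops doubling is due to Raghavan \cite{Rag}, who also uses the weighted form of sifting that we need and credits it to Bloom and Sisask. Combining these with almost-periodicity and Chang's lemma, he reaches the exponent $5$ in the analogous problem for three-term progressions in odd characteristic. The better exponent here is therefore to be expected, and our contribution is the proof.

To our knowledge Lemma~\ref{entropy} is new, but its method has precedents. Conditioning to reduce mutual information is the idea of the pinning, or correlation rounding, lemma \cite{Mon,RT}. Testing an entropy minimizer against its fibers is central to \cite{GGMT}, and an entropy proof of Chang's lemma appears in \cite{IMR}. Among recent work on Bogolyubov's lemma, \cite{Fei} and \cite{HKL} refine Croot--Sisask sampling. Closer to our approach, Polcyn, Reiher and Schoen \cite{PRS} avoid sampling by means of a different entropy inequality, applied on the dual group, and find a large subspace in $6A-6A$.

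\bigskip
\noindent{\bf Notational conventions}. Logarithms are to base $2$, and $G$ denotes a vector space of dimension $n$ over $\F_2$. For $A,X\subset G$ we put $\mu(A)=|A|/|G|$ and $\mu_X(A)=|A\cap X|/|X|$. The notation $a\sim A$ means that $a$ is uniform on $A$, and variables introduced in this way are independent. The letter $\gamma$ ranges over the characters $G\to\{\pm1\}$, and $W^\perp$ is the set of characters that are trivial on the subspace $W$. For nonempty $A$ we put $\widehat A(\gamma)=\E_{a\sim A}\gamma(a)$.

We write $H$ for Shannon entropy. The mutual information of $X$ and $Y$ is
\[
I(X;Y)=H(X)-H(X\mid Y)=\E_P\log(P/Q),
\]
where $P$ is the law of $(X,Y)$ and $Q$ is the product of its marginals. It is symmetric and nonnegative.

\section{Proof overview for Theorem~\ref{main}}\label{overview}

Suppose that a coloring has no blue $2$-dimensional subspace, and let $A$ be its set of blue vectors. Then $A$ is \emph{sum-free}, meaning that it is disjoint from $A+A$. We want a $d$-dimensional subspace that avoids $A$. For sparse $A$ this is provided by a weak form of the Bose--Burton theorem \cite{BB}.

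\begin{lemma}\label{greedy}
Let $n\ge d$, and let $S\subset G\setminus\{0\}$ satisfy $\mu(S)<2^{-d}$. Then some $d$-dimensional subspace of $G$ is disjoint from $S$.
\end{lemma}

\begin{proof}
Start from $V=\{0\}$. If $V$ avoids $S$ and $\dim V<d$, then $\mu(S+V)<1/2$ and $\mu(V)\le1/2$. For any $x$ outside both sets, $V\cup(x+V)$ is a larger subspace that avoids $S$.
\end{proof}

For dense $A$ we look for the subspace inside $A+A$. We first move to a coset on which $A$ has no efficient density increment.

\begin{definition}
A set $A\subset G$ is \emph{$K$-spread} in $G$ if
\[
\mu_{x+W}(A)\le 2^{\cdim(W)/K}\mu(A)
\]
for every subspace $W\le G$ and every $x\in G$.
\end{definition}

The work is in the following form of the Kelley--Meka theorem, which we prove in Section~\ref{core}.

\begin{proposition}\label{key}
Let $L,d\ge1$ be integers, and put $k=15L(4d+L)$ and $K=20k^2$. If $A$ is $K$-spread in $G$ and $\mu(A)\ge2^{-L}$, then $\mu(A+A)>1-2^{-d}$.
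\end{proposition}

\subsection{Proof of Theorems~\ref{main} and~\ref{sumset} given Proposition~\ref{key}}

\begin{proof}[Proof of Theorem~\ref{sumset}]
Let $K$ be as in Proposition~\ref{key}. For a suitable $C$ we have $n\ge KL+d$. Choose a coset $x+V$ that maximizes $2^{-\cdim(V)/K}\mu_{x+V}(A)$. The maximum is at least $\mu(A)\ge2^{-L}$. Hence $\cdim V\le KL$, and $A'=(A+x)\cap V$ has density at least $2^{-L}$ in $V$. By maximality $A'$ is $K$-spread in $V$.

By Proposition~\ref{key}, the set $V\setminus(A'+A')$ has density less than $2^{-d}$ in $V$. It does not contain $0$, and $\dim V\ge d$. So Lemma~\ref{greedy} gives a $d$-dimensional subspace inside $A'+A'\subset A+A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $A$ be the sum-free set of blue vectors. If $\mu(A)<2^{-d}$, apply Lemma~\ref{greedy}. Otherwise Theorem~\ref{sumset} with $L=d$ gives a $d$-dimensional subspace in $A+A$, and this subspace avoids $A$.
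\end{proof}

\section{Proof of Proposition~\ref{key}}\label{core}

Let $y,y'\sim T$ for some set $T$. Adding the same random vector $z$ to both does not change their sum. If $z+y$ and $z+y'$ are nearly independent, it follows that $y+y'$ is distributed almost like $y+y'+z+z'$, where $z'$ is an independent copy of $z$. The next lemma supplies such a $z$ whose Fourier coefficients are small outside a space of low dimension.

\begin{lemma}\label{entropy}
Let $T\subset G$ have density $\tau>0$, and let $k\ge1$. There are a subspace $W\le G$ and a nonempty set $Z\subset G$ such that, for $y,y'\sim T$ and $z\sim Z$,
\begin{itemize}
\item[(a)] $\cdim W\le 20k\log(1/\tau)$;
\item[(b)] $|\widehat Z(\gamma)|\le1/3$ for every $\gamma\notin W^\perp$;
\item[(c)] $I(z+y;z+y')\le\frac1k\log(1/\tau)$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $\dim Z$ for the dimension of the span of $Z+Z$. Choose a nonempty set $Z\subset G$ that minimizes
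\[
\Phi(Z)=kH(z+y)-H(z)+\tfrac{19}{20}\dim Z,
\]
and let $W$ be the span of $Z+Z$. We have $H(z+y)\ge H(y)=n-\log(1/\tau)$. Also $H(z)\le\dim W$, because $Z$ lies in a coset of $W$. Therefore
\[
kn-k\log(1/\tau)-\tfrac1{20}\dim W\le\Phi(Z)\le\Phi(G)=kn-\tfrac1{20}n,
\]
which is (a).

Now let $\xi$ be either $\gamma(z)$ or $z+y'$. Given $\xi$, the vector $z$ is uniform on a subset $Z_\xi$ of $Z$, namely $Z\cap\gamma^{-1}(\xi)$ or $Z\cap(T+\xi)$, while $y$ remains uniform on $T$ and independent of $z$. Thus the inequality $\Phi(Z)\le\E\,\Phi(Z_\xi)$ rearranges to
\begin{equation}\label{compare}
kI(z+y;\xi)+\tfrac{19}{20}\,\E[\dim Z-\dim Z_\xi]\le I(z;\xi).
\end{equation}
Both terms on the left are nonnegative.

Take $\xi=\gamma(z)$ with $\gamma\notin W^\perp$. Then $Z_\xi+Z_\xi\subset W\cap\ker\gamma$, so $\dim Z_\xi\le\dim Z-1$, and \eqref{compare} gives $H(\gamma(z))\ge0.95$. A random sign whose mean exceeds $1/3$ in absolute value has entropy at most $\log3-2/3<0.92$. This proves (b).

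Take $\xi=z+y'$. Then $I(z;\xi)=H(z+y')-H(y')\le\log(1/\tau)$, and \eqref{compare} gives (c).
\end{proof}

For the rest of this section, let $A$, $L$, $d$, $k$ and $K=20k^2$ be as in Proposition~\ref{key}. Put $\alpha=\mu(A)$ and
\[
f(x)=\frac{\mu(A\cap(A+x))}{\alpha^2}=|G|\,\P_{a,a'\sim A}(a+a'=x)=\sum_\gamma\widehat A(\gamma)^2\gamma(x).
\]
This function has mean $1$ and support $A+A$, and $0\le f\le 1/\alpha\le 2^L$. We use spreadness only through the following bound, valid for every subspace $W$:
\begin{equation}\label{spread}
\sum_{\gamma\in W^\perp}\widehat A(\gamma)^2=\E_{x\sim W}f(x)=\frac1\alpha\,\E_{a\sim A}\,\mu_{a+W}(A)\le2^{\cdim(W)/K}.
\end{equation}

Lemma~\ref{entropy} now bounds the geometric mean of $f(y+y')$ in terms of a small multiple of its arithmetic mean.

\begin{lemma}\label{means}
Let $T\subset G$ have density $\tau>0$, with $T+T\subset A+A$. Then for $y,y'\sim T$,
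\[
\tau^{1/k}\,2^{\E\log f(y+y')}\le\tau^{-1/k}+\tfrac19\,\E f(y+y').
\]
\end{lemma}

\begin{proof}
Take $W$ and $Z$ from Lemma~\ref{entropy}, and let $z,z'\sim Z$. We show that $F=\E f(y+y'+z+z')$ lies between the two sides.

Let $P$ be the law of $(z+y,z+y')$. The product $Q$ of its marginals is the law of $(z+y,z'+y')$, so $F=\E_{Q}f(u+v)$. Restricting to the support of $P$ and applying Jensen's inequality, we get
\[
\log F\ge\log\E_{P}\left[f(u+v)\frac{Q(u,v)}{P(u,v)}\right]\ge\E\log f(y+y')-I(z+y;z+y').
\]
With (c), this is the lower bound. For the upper bound, (b) gives
\[
F=\sum_\gamma\widehat A(\gamma)^2\widehat T(\gamma)^2\widehat Z(\gamma)^2\le\sum_{\gamma\in W^\perp}\widehat A(\gamma)^2+\frac19\sum_\gamma\widehat A(\gamma)^2\widehat T(\gamma)^2.
\]
The first sum on the right is at most $\tau^{-20k/K}=\tau^{-1/k}$ by \eqref{spread} and (a). The second equals $\E f(y+y')$.
\end{proof}

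Let $M_p=\E_{x\sim G}f(x)^p$, with $M_0=1$, and let $\rho_p=M_p/M_{p-1}$. Note that $M_p\ge M_1^p=1$ and $\rho_p\le2^L$. Averaging Lemma~\ref{means} over intersections of translates of $A$ gives a recursion for these ratios.

\begin{lemma}\label{recursion}
Let $p\ge1$ be an integer and put $\theta=\alpha^{-p/k}$. Then $\rho_p/\theta\le\theta+\rho_{p+1}/9$.
\end{lemma}

\begin{proof}
Choose $(y,y',s_1,\dots,s_p)\in G^{p+2}$ uniformly among the tuples with $y+s_i\in A$ and $y'+s_i\in A$ for all $i$. A pair $(y,y')$ belongs to exactly $(\alpha^2|G|f(y+y'))^p$ such tuples. So there are $N=\alpha^{2p}|G|^{p+2}M_p$ tuples in all, and the law of $y+y'$ is proportional to $f^p$. Consequently
\begin{equation}\label{tilt}
\E f(y+y')=\rho_{p+1},\qquad \E\log f(y+y')\ge-\log\E\frac1{f(y+y')}\ge\log\rho_p.
\end{equation}

Given $s=(s_1,\dots,s_p)$, the vectors $y$ and $y'$ are independent and uniform on $T_s=\bigcap_i(A+s_i)$, and $T_s+T_s\subset A+A$. Let $\tau_s=\mu(T_s)$. Each $s$ has probability $\tau_s^2|G|^2/N$, so $\E\tau_s^{-2}\le|G|^{p+2}/N\le\alpha^{-2p}$. Jensen's inequality then gives
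\begin{equation}\label{size}
\E\,\tau_s^{-1/k}\le\theta,\qquad \E\log\tau_s^{1/k}\ge-\log\theta.
\end{equation}

Apply Lemma~\ref{means} to $T_s$ and take the expectation over $s$. By \eqref{tilt} and \eqref{size}, the right side has expectation at most $\theta+\rho_{p+1}/9$. By the same estimates and the convexity of $t\mapsto2^t$, the left side has expectation at least
\[
2^{\E\log\tau_s^{1/k}+\E\log f(y+y')}\ge\rho_p/\theta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
For $p\le4d+L$, our choice of $k$ gives $\alpha^{-p/k}\le2^{1/15}<1.05$. If such a $p$ has $\rho_p\ge3/2$, then Lemma~\ref{recursion} yields
\[
\rho_{p+1}\ge9\left(\frac{\rho_p}{1.05}-1.05\right)\ge9\,(0.95-0.7)\,\rho_p>2\rho_p.
\]
So if $\rho_p\ge3/2$ for some $p\le4d$, then $L$ doublings give $\rho_{p+L}>2^L$, which is impossible. Hence $M_{4d}=\rho_1\cdots\rho_{4d}<(3/2)^{4d}$.

The function $g=f-1$ is a nonnegative combination of characters. So are its powers, and hence $\E g^j\ge0$ for all $j\ge0$. Since $g=-1$ outside $A+A$, the binomial theorem gives
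\[
2^{4d}\bigl(1-\mu(A+A)\bigr)\le\E(1-g)^{4d}\le\E(1+g)^{4d}=M_{4d}.
\]
Thus $1-\mu(A+A)<(3/4)^{4d}<2^{-d}$.
\end{proof}

This completes the proofs of Theorems~\ref{main} and~\ref{sumset}.

\section{Another application}

For several colors we track the largest density of each color class on a coset. This device is taken from \cite{HP}, where it is adapted from Chapman and Prendiville \cite{CP}.

\begin{proof}[Proof of Theorem~\ref{multi}]
Let $L=d+\lceil\log r\rceil$, and let $K=O(L^4)$ be given by Proposition~\ref{key} with both parameters equal to $L$. Suppose that $n\ge rKL$ and that the first $r-1$ color classes $A_1,\dots,A_{r-1}$ are sum-free. For a subspace $V$, put
\[
\delta_i(V)=\max\Bigl\{2^{-L},\ \max_{x\in G}\mu_{x+V}(A_i)\Bigr\}.
\]
Choose $V$ to maximize $2^{-\cdim(V)/K}\prod_i\delta_i(V)$. Comparison with $G$ gives $\cdim V\le(r-1)KL$, so $\dim V\ge d$. If $W\le V$, then $\delta_j(W)\ge\delta_j(V)$ for every $j$ by averaging. Maximality therefore implies that for each $i$,
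\begin{equation}\label{each}
\delta_i(W)\le2^{(\dim V-\dim W)/K}\delta_i(V).
\end{equation}

We claim that $\mu_V(A_i)<2^{-L}$ for each $i$. If not, then $\delta_i(V)=\mu_{x+V}(A_i)$ for some $x$. The set $A'=(A_i+x)\cap V$ has density at least $2^{-L}$ in $V$ and is $K$-spread there by \eqref{each}. By Proposition~\ref{key}, $\mu_V(A'+A')>1-2^{-L}$. But $A'+A'\subset A_i+A_i$ is disjoint from $A_i$, a contradiction.

The union of the $A_i$ thus has density less than $r2^{-L}\le2^{-d}$ in $V$. Lemma~\ref{greedy} gives a $d$-dimensional subspace in the last color.
\end{proof}

\section{Concluding remarks and open problems}

Hunter and Pohoata \cite{HP} conjecture that $R_{\F_2}(2,d)$ grows linearly in $d$. It is easy to see where our five factors of $d$ come from. We intersect $O(d)$ translates of a set of density at least $2^{-d}$, so typically $\log(1/\tau)=O(d^2)$. Making the mutual information in Lemma~\ref{entropy} a small constant then costs codimension $O(\log^2(1/\tau))=O(d^4)$. Passing to a spread set costs one more factor of $d$.

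Lemma~\ref{entropy} treats $T$ as an arbitrary set of density $\tau$. It would be interesting to know whether one can do better by using the fact that $T$ is an intersection of translates of a spread set.

\end{document}
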